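\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A polylogarithmic bound for partition numbers composed of given primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Congruences of the kind found by Ramanujan and by Atkin and O'Brien make $p(n)$ divisible by high powers of prescribed primes. It is expected that a fixed finite set of primes accounts for the whole of $p(n)$ only finitely often. We prove that, for any $r$ primes, this happens for at most $(2r\log X)^{O(r^2)}$ integers $n\le X$. In particular, $p(n)$ has a prime factor larger than $\sqrt{\log n}$ for all but $X^{o(1)}$ integers $n\le X$. The same results hold for the coefficients of the $j$-function.

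\section{Introduction}

A partition of $n$ is a non-increasing sequence of positive integers with sum $n$, and $p(n)$ is the number of partitions of $n$. For instance,
\[
p(4)=5,\qquad p(13)=101,\qquad p(24)=3^2\cdot5^2\cdot7 .
\]
We write $P(N)=p(n)$ when $N=24n-1$, and $P(N)=0$ for other $N$. In terms of the Dedekind eta function, Euler's generating function reads
\[
\frac1{\eta(\tau)}=q^{-1/24}\prod_{k\ge1}\frac1{1-q^k}=\sum_N P(N)q^{N/24},\qquad q=e^{2\pi i\tau}.
\]
Atkin and O'Brien \cite{AOB} studied $p(n)$ together with the coefficients of
\[
j(\tau)=q^{-1}+744+\sum_{n\ge1}c(n)q^n .
\]
They conjectured that $\sum_N P(13^\alpha N)q^{N/24}$ is a Hecke eigenform modulo $13^\alpha$. Garvan and Shomanov \cite{GS} gave a short proof, and Folsom, Kent and Ono \cite{FKO} obtained similar results for the primes from $5$ to $31$. Hecke operators also lead to the following theorem.

\begin{theorem}[Ono \cite{Ono}, Ahlgren \cite{Ahlgren}]
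If $(M,6)=1$, then $M$ divides $p(n)$ for all $n$ in some arithmetic progression.
\end{theorem}

\noindent For the same moduli, Choi \cite{Choi} recently showed that $p(n)$ lies in every residue class infinitely often.

These results put prescribed primes into $p(n)$. The opposite question is whether $p(n)$ must also contain other primes. Let $P^+(m)$ be the largest prime factor of $m$, with $P^+(1)=1$. The tables \cite{OEIS} strongly support

\begin{conjecture}\label{conj}
$P^+(p(n))\to\infty$ as $n\to\infty$. Equivalently, only finitely many partition numbers are composed of primes from a given finite set.
\end{conjecture}

Erd\H{o}s and Ivi\'c conjectured that infinitely many primes divide some partition number, and Schinzel proved this with linear forms in logarithms (see \cite{EI}). Schinzel and Wirsing \cite{SW} showed that $p(1)\cdots p(X)$ has at least $(1-o(1))\log X/\log2$ distinct prime factors. For individual values there is

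\begin{theorem}[Cilleruelo--Luca \cite{CL}]\label{CL}
We have $P^+(p(n))>\log\log n$ for all but $o(X)$ integers $n\le X$.
\end{theorem}

We show that the possible exceptions to Conjecture \ref{conj} are polylogarithmically sparse. If $S$ is a finite set of integers greater than $1$, an \emph{$S$-number} is a product of non-negative powers of elements of $S$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $S$ be a set of $r\ge1$ integers greater than $1$, and let $X\ge3$. Then $p(n)$ is an $S$-number for at most
\[
(2r\log X)^{Cr^2}
\]
positive integers $n\le X$. The same bound holds for the number of $n\le X$ such that
\begin{equation}\label{near}
|p(n)-u|\le p(n)\exp(-n^{1/3})\qquad\text{for some $S$-number $u$.}
\end{equation}
Both statements also hold with $c(n)$ in place of $p(n)$.
\end{theorem}

\noindent{\bf Note}: We do not prove Conjecture \ref{conj} itself, even for a single prime. The main term of $p(n)$ contains the transcendental factor $1-6/(\pi\sqrt{24n-1})$, so Baker's theorem does not apply to a single value.

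The bound does not depend on the size of the elements of $S$, and it is explicit in $r$. This lets us improve both the prime factor and the exceptional set in Theorem \ref{CL}.

\begin{corollary}\label{cor1}
We have $P^+(p(n))>\sqrt{\log n}$ and $P^+(c(n))>\sqrt{\log n}$ for all but $X^{O(1/\log\log X)}$ integers $n\le X$.
\end{corollary}

Sun conjectured that $p(n)$ is never a perfect power for $n>1$, and Merca, Ono and Tsai \cite{MOT} conjectured that perfect powers repel partition numbers. Part (2) below concerns these conjectures for small bases.

\begin{corollary}\label{cor2}
Let $U\ge2$ and $X\ge3$.
\begin{enumerate}
\item[(1)] For a set $S$ of $r\ge1$ primes, there are at most $U(2r\log X)^{O(r^2)}$ integers $n\le X$ for which the largest divisor of $p(n)$ prime to $S$ is at most $U$.
\item[(2)] There are at most $U(2\log X)^{O(1)}$ integers $n\le X$ for which $p(n)$ is within $p(n)\exp(-n^{1/3})$ of a power of some integer between $2$ and $U$.
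\end{enumerate}
\end{corollary}

The proof belongs to the method of Bombieri and Pila \cite{BP} and of Pila and Wilkie \cite{PW}, in Wilkie's version with the box principle \cite{Wilkie}. For points whose coordinates lie in a $\mathbb{Q}$-vector space of fixed dimension \cite{BvdD}, and for points close to a transcendental set \cite{Habegger}, that method gives bounds of the shape $X^\varepsilon$. Polylogarithmic bounds for points lying exactly on such a set are due to Binyamini and Novikov \cite{BN} and to Binyamini, Novikov and Zak \cite{BNZ}. We need approximate points, a polylogarithmic bound and uniformity in the dimension at once. To get them we replace the usual induction over algebraic varieties by an induction on the number of independent monomials. Apart from standard analysis, the only results we quote are Rademacher's formulas.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a matrix. If $M$ is a real matrix with independent rows, then
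\begin{equation}\label{proj}
\Pi=\mathrm{Id}-M^{T}(MM^{T})^{-1}M
\end{equation}
is the orthogonal projection onto $\ker M$. Its entries have absolute value at most $1$.

We need two classical estimates.

\begin{lemma}\label{interp}
Let $g$ be holomorphic, with $|g|\le G$, on a closed disc of radius $R_0$. Let $z_0,\dots,z_m$ be points of the disc at distance at least $\rho$ from its boundary. Suppose that $|z_i-z_0|\le\rho/2$ for all $i$, and that $|z_i-z_j|\ge\sigma$ for $1\le i<j\le m$, where $0<\sigma\le\rho$. Then
\[
|g(z_0)|\le\frac{R_0}{\rho}\,2^{-m}G+m\Bigl(\frac\rho\sigma\Bigr)^m\max_{1\le i\le m}|g(z_i)| .
\]
\end{lemma}

\begin{proof}
Estimate each term in Hermite's formula
\[
g(z_0)=\frac1{2\pi\sqrt{-1}}\oint\frac{g(\zeta)}{\zeta-z_0}\prod_{i=1}^m\frac{z_0-z_i}{\zeta-z_i}\,d\zeta
+\sum_{i=1}^m g(z_i)\prod_{\substack{1\le j\le m\\ j\ne i}}\frac{z_0-z_j}{z_i-z_j}.\qedhere
\]
\end{proof}

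\begin{lemma}\label{rational}
Let $f\in\R(z)$ have at most $m$ poles, counted with multiplicity, where $m\ge1$, and suppose that $|f|\le1$ on $\R$. If $t_0\in\R$ is at distance at least $\rho$ from every pole, then $|f(z)|\le3$ for $|z-t_0|\le\rho/(4m)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\Im z\ge0$. The function $f(z)\prod_a(z-a)/(z-\bar a)$, where $a$ runs over the poles in the upper half-plane, is holomorphic and bounded there. By the maximum principle it is bounded by $1$. Hence
\[
|f(z)|\le\prod_a\Bigl|\frac{z-\bar a}{z-a}\Bigr|\le\Bigl(\frac{4m+1}{4m-1}\Bigr)^m\le\Bigl(1+\frac1m\Bigr)^m<3.\qedhere
\]
\end{proof}

\section{Results of Rademacher}

Let $I_\nu$ be the modified Bessel function. Keeping the first term in the exact formulas for $p(n)$ \cite{Rad1} and $c(n)$ \cite{Petersson,Rad2} gives

\begin{theorem}[Rademacher, Petersson]
For some $\delta>0$,
\begin{align*}
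P(N)&=2\pi N^{-3/4}I_{3/2}\bigl(\pi\sqrt N/6\bigr)\bigl(1+O(e^{-\delta\sqrt N})\bigr)\qquad(N=24n-1),\\
c(N)&=2\pi N^{-1/2}I_{1}\bigl(4\pi\sqrt N\bigr)\bigl(1+O(e^{-\delta\sqrt N})\bigr).
\end{align*}
\end{theorem}

From now on $a(N)$ is any positive function, defined on a set of positive integers, such that
\begin{equation}\label{type}
a(N)=C_0N^\gamma I_\nu(\kappa\sqrt N)\bigl(1+O(e^{-\delta\sqrt N})\bigr),
\end{equation}
where $C_0,\kappa,\delta>0$, $\nu\ge\frac12$ and $\gamma\ne\frac14$. Put $\beta=2\gamma-\frac12\ne0$. Implied constants depend only on $a$, and $X$ is large in terms of $a$ alone. Let
\[
J=[X,\,1.1X],\qquad \Omega=\{z\in\mathbb{C}:|z-X|\le X/2\}.
\]

\begin{lemma}\label{model}
There is a function $\varphi$, holomorphic on $|w|\le4$, real for real $w$, and of size $O(\log X)$, such that the function
\[
F(z)=\kappa\sqrt z+\beta\bigl(\log s+\varphi(1/s)\bigr),\qquad s=\sqrt{z/X},
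\]
satisfies $\log a(N)=F(N)+O\bigl(\exp(-X^{1/3}/2)\bigr)$ for $N\in J$.
\end{lemma}

\begin{proof}
Poisson's integral for $I_\nu$ can be written as
\[
I_\nu(x)=\frac{e^x}{\sqrt{2\pi x}\;\Gamma(\nu+\frac12)}\int_0^{2x}e^{-u}u^{\nu-1/2}\Bigl(1-\frac u{2x}\Bigr)^{\nu-1/2}du .
\]
Take $x=\kappa\sqrt N=\kappa\sqrt X\,s$. The range $u>X^{1/3}$ contributes $O(\exp(-X^{1/3}/2))$ to the integral. The rest is $G(1/s)$, where
\[
G(w)=\int_0^{X^{1/3}}e^{-u}u^{\nu-1/2}\Bigl(1-\frac{uw}{2\kappa\sqrt X}\Bigr)^{\nu-1/2}du .
\]
On $|w|\le4$ this function is holomorphic and tends uniformly to $\Gamma(\nu+\frac12)$ as $X\to\infty$. Also $\gamma\log N-\frac12\log x$ differs from $\beta\log s$ by a quantity that depends only on $X$ and is $O(\log X)$. So we may take $\beta\varphi$ to be $\log G$ plus a real constant of size $O(\log X)$.
\end{proof}

The function $F$ is holomorphic on $\Omega$, and $|F|\le X$ there.

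\section{Proof of the Theorem}

Fix $r\ge1$ and an arbitrary vector $\lambda\in\R^r$. Let $\Sigma$ be the set of $N\in J$ in the domain of $a$ for which there is $k\in\Z^r$ with
\begin{equation}\label{sigma}
\max_i|k_i|\le X,\qquad|\log a(N)-\lambda\cdot k|\le\exp(-X^{1/4}).
\end{equation}
For each $N\in\Sigma$ choose one such vector $k(N)$, and put $y(N)=\lambda\cdot k(N)$. Define
\[
A=\lceil63\log X\rceil,\qquad E=3rA^2,\qquad D=2rE,\qquad B=(3rA)^{2r}.
\]
Since $D+1<(3rA)^2$, we have
\begin{equation}\label{params}
(D+1)^r<B=(E/A)^{2r},\qquad D<B,\qquad(\log X)^2<B .
\end{equation}
In particular there are fewer than $B$ monomials of degree at most $D$ in $r$ variables, and $B$ is large when $X$ is. In Lemmas \ref{measure}--\ref{descent} we assume that
\[
B^{80}\le X .
\]
Then \eqref{sigma} and Lemma \ref{model} give
\begin{equation}\label{close}
|y(N)-F(N)|\le\exp(-B^{15})\qquad(N\in\Sigma).
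\end{equation}

The first lemma is a quantitative form of the transcendence of $F$. Its proof is a Wronskian argument of the kind familiar from the Siegel--Shidlovskii method.

\begin{lemma}\label{measure}
Let $Q\in\R[t,y]$ have degree at most $\Delta=2B^3$ in each variable, and suppose that its largest coefficient has absolute value $1$. Then
\[
|Q(N,F(N))|\ge\exp(-B^{14})
\]
for all but at most $B^{14}$ integers $N\in J$.
\end{lemma}

\begin{proof}
Put $w=1/s$ and $\Lambda=\log s+\varphi(w)$. Then $g(z)=Q(z,F(z))$ equals
\[
\widetilde Q(s,\Lambda)=Q(Xs^2,\ \kappa\sqrt X\,s+\beta\Lambda).
\]
This is a combination of the $L=(3\Delta+1)(\Delta+1)$ monomials $s^b\Lambda^j$ with $0\le b\le3\Delta$ and $0\le j\le\Delta$. Because $Q(Xs^2,y)=\widetilde Q\bigl(s,(y-\kappa\sqrt X\,s)/\beta\bigr)$, some coefficient of $\widetilde Q$ has absolute value at least $X^{-O(\Delta)}$. Note that $L\le X$ and $L^2(\log X)^2=O(B^{13})$.

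Regard $\Lambda$ for the moment as an independent variable, and let
\[
\theta=-w\,\partial_w+\bigl(1-w\varphi'(w)\bigr)\partial_\Lambda .
\]
The $i$th derivative of $s^b\Lambda^j$ with respect to $\log s$ is then $s^b(\theta+b)^i\Lambda^j$. Consider the $L\times L$ determinant
\[
W=\det\bigl((\theta+b)^i\Lambda^j\bigr),
\]
with rows indexed by $0\le i<L$ and columns by $(b,j)$. The substitution $\Lambda\mapsto\Lambda+1$ commutes with $\theta$ and acts unipotently on the columns. So $W=W(w)$ does not depend on $\Lambda$. Modulo $w$ the operator $\theta$ is $\partial_\Lambda$. Hence $W(0)$ is the Wronskian of the functions $e^{b\Lambda}\Lambda^j$ at $\Lambda=0$, which is a non-zero integer.

We bound the entries by Cauchy's inequality, starting on the polydisc $|w|\le\frac72$, $|\Lambda|\le X+\frac12$ and shrinking both radii by $1/(2L)$ at each application of $\theta+b$. Each application costs a factor $X^{O(1)}$. Thus the entries are at most $X^{O(L)}$ for $|w|\le3$, $|\Lambda|\le X$, and $W$ and its cofactors are at most $X^{O(L^2)}$ there.

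Apply Lemma \ref{interp} to $W$ on $|w|\le3$, with $\rho=2$, $z_0=0$ and $z_i=1-i/(25m)$. Choose $m=O(L^2\log X)$ so that the first term on the right is at most $\frac12$. As $|W(0)|\ge1$, we find $w_0\in[0.96,1]$ with
\[
|W(w_0)|\ge\exp(-O(B^{13})).
\]
By Cramer's rule, some derivative of $g$ with respect to $\log s$, of order less than $L$, has absolute value at least $\exp(-O(B^{13}))$ at $s=1/w_0$. Cauchy's inequality on a circle of radius $1/100$ in the variable $\log s$ now gives a point $z_0$ within $0.03X$ of $J$ such that
\[
|g(z_0)|\ge\exp(-O(B^{13})).
\]

On $\Omega$ we have $|g|\le X^{O(\Delta)}$. Let $m=C_1B^{13}$, where $C_1$ is a large integer constant, and suppose that $|g|<\exp(-B^{14})$ at $m$ integers of $J$. Lemma \ref{interp} on $\Omega$, with $\rho=X/3$ and $\sigma=1$, gives
\[
|g(z_0)|\le2^{-m}X^{O(\Delta)}+mX^m\exp(-B^{14}).
\]
Since $\log X<B^{1/2}$, this contradicts the lower bound. So there are fewer than $C_1B^{13}\le B^{14}$ such integers.
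\end{proof}

Next we define the quantity on which the induction runs. Let $\Sigma'\subseteq\Sigma$. Distinct monomials $\mu_1,\dots,\mu_l$ in $x=(x_1,\dots,x_r)$ are \emph{related on $\Sigma'$} if there are $g_1,\dots,g_l\in\Z[t]$, of degree less than $D$ and not all zero, such that
\[
\sum_{i=1}^l g_i(N)\,\mu_i(k(N))=0\qquad\text{for all }N\in\Sigma'.
\]
For an integer $d\ge0$ and a real number $H\ge0$, we say that $\Sigma'$ has \emph{type $(d,H)$} if every set of more than $H$ monomials of degree at most $d$ is related on $\Sigma'$. A single point $N$ has every type, since we can take $g_i=t-N$.

In the next three lemmas $\Sigma'$ has type $(d,H)$, where $E\le d\le D$.

\begin{lemma}\label{matrix}
There are integers $d'$ and $\omega$, with $d-E<d'\le d$ and $0\le\omega\le H/E$, for which the following holds. Let $K$ be the number of monomials of degree at most $d'$, and let $v(N)\in\Z^K$ be the vector of their values at $k(N)$. There is a $(K-\omega)\times K$ matrix $M(t,y)$ over $\R[t,y]$, of rank $K-\omega$, whose entries have degree at most $B^2$ in each variable, such that
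\[
M(N,y(N))\,v(N)=0\qquad\text{for all }N\in\Sigma'.
\]
\end{lemma}

\begin{proof}
Let $V_j$ be the $\R(t)$-vector space of polynomials in $x$ of degree at most $j$. Call $f\in\R[t,x]$ a relation if $f(N,k(N))=0$ for all $N\in\Sigma'$. Let $I\subseteq V_d$ be the span of the relations in $V_d$ of degree less than $D$ in $t$, and put
\[
h(j)=\dim V_j/(I\cap V_j)\qquad(0\le j\le d).
\]
The function $h$ is non-decreasing, and $h(d)\le H$ by the definition of type. So for some $d'$ with $d-E<d'\le d$ we have
\[
\omega:=h(d')-h(d'-1)\le H/E .
\]

The space $I$ has a basis of fewer than $B$ relations of degree less than $D$ in $t$. By Cramer's rule, $I\cap V_{d'}$ has a basis consisting of $\R[t]$-linear combinations of these, with coefficients of degree at most $(B-1)D$. This gives $K-h(d')$ relations of degree at most $B^2$ in $t$. Their coefficient vectors are the first rows of $M$.

Now choose $l=h(d'-1)$ monomials $\mu_1,\dots,\mu_l\in V_{d'-1}$ that are independent modulo $I$. The remaining rows of $M$ are the coefficient vectors of
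\[
(\lambda\cdot x-y)\mu_i\qquad(1\le i\le l).
\]
These polynomials vanish at $x=k(N)$, $y=y(N)$. Extend the $\mu_i$ to a basis of $V_{d'}/(I\cap V_{d'})$. The coordinates of our $l$ polynomials along $\mu_1,\dots,\mu_l$ form a matrix whose determinant has leading term $(-y)^l$. So all $K-h(d')+l=K-\omega$ rows are independent over $\R(t,y)$.
\end{proof}

We now show that, on each of a small number of intervals, $v(N)$ stays close to an $\omega$-dimensional space that varies analytically with $N$.

\begin{lemma}\label{charts}
The set $\Sigma'$ is a union of at most $B^{39}$ sets $\Sigma''$, each of which is a single point or has the following form. There are $t_0\in J$ and $0<\sigma\le X/4$ with $\Sigma''\subseteq[t_0-\sigma,t_0+\sigma]$, and there is a $K\times\omega$ matrix $\Phi(z)$ which is holomorphic with $\|\Phi\|\le2$ on $|z-t_0|\le2\sigma$ and real for real $z$. For every $N\in\Sigma''$ there is $\xi(N)\in\R^\omega$ with
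\[
\|\xi(N)\|\le2\|v(N)\|,\qquad\|v(N)-\Phi(N)\xi(N)\|\le\exp(-B^{14})\|v(N)\| .
\]
\end{lemma}

\begin{proof}
Define $\Pi(t,y)$ by \eqref{proj}. Its entries are $Q_{ij}/Q$, where $Q$ is a constant multiple of the non-zero polynomial $\det(MM^T)$. The polynomials $Q$ and $Q_{ij}$ have degree at most $\Delta=2B^3$ in each variable. We scale them so that the largest coefficient of $Q$ has absolute value $1$. At real points with $Q\ne0$, the matrix $\Pi$ is an orthogonal projection of rank $\omega$. Therefore $|Q_{ij}|\le|Q|$ on $\R^2$, and interpolation on the grid $\{0,\dots,\Delta\}^2$ shows that the coefficients of $Q_{ij}$ are at most $X^{O(\Delta)}$.

Let $F_1$ be the Taylor polynomial of $F$ at $X$ of degree $B^{15}$. On $J$ we have
\begin{equation}\label{taylor}
|F-F_1|\le X\cdot5^{-B^{15}}\le\exp(-B^{15}).
\end{equation}
Treat the exceptional integers of Lemma \ref{measure} as single points. Let $N$ be any other element of $\Sigma'$; if there is none, we are done. For real $y$ within $\exp(-B^{15})$ of $F(N)$, the $y$-derivatives of $Q$ and $Q_{ij}$ at $(N,y)$ are at most $X^{O(\Delta)}\le\exp(B^4)$. Hence, at such points,
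\[
|Q|\ge\tfrac12\exp(-B^{14}),\qquad
|\partial_y\Pi_{ij}|=\frac{|\partial_yQ_{ij}-\Pi_{ij}\,\partial_yQ|}{|Q|}\le4\exp(B^4+B^{14}).
\]
Put $R(z)=\Pi(z,F_1(z))$. Lemma \ref{matrix} gives $\Pi(N,y(N))v(N)=v(N)$, so by \eqref{close} and \eqref{taylor},
\begin{equation}\label{almost}
\|v(N)-R(N)v(N)\|\le\exp(-B^{14})\|v(N)\| .
\end{equation}
The polynomial $Q(z,F_1(z))$ does not vanish at $N$, and its degree is at most $m=4B^{18}$. So the entries of $R$ are rational functions with at most $m$ poles. They are bounded by $1$ on $\R$, and by continuity $R(t)$ is an orthogonal projection of rank $\omega$ for every real $t$.

Let $Z$ consist of $X$ and the real parts of the zeros of $Q(z,F_1(z))$. At most $2(m+1)$ integers are at distance less than $1$ from $Z$, and we treat them as single points too. For each power $\rho$ of $2$ with $1\le\rho\le X$, the set
\[
J_\rho=\{t\in J:\rho\le\operatorname{dist}(t,Z)<2\rho\}
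\]
lies in $m+1$ intervals of length $4\rho$. Put $\sigma=\rho/(48mB)$. A maximal $\sigma$-separated subset of $J_\rho$ has $O(m^2B)$ points $t_0$, and the intervals $[t_0-\sigma,t_0+\sigma]$ cover $J_\rho$. Let $\Sigma''$ be the set of non-exceptional elements of $\Sigma'$ in one such interval. The total number of sets is at most
\[
B^{14}+2(m+1)+O(m^2B\log X)\le B^{39}.
\]

By Lemma \ref{rational}, the entries of $R$ are at most $3$ on $|z-t_0|\le12B\sigma$. On that disc, Schwarz's lemma bounds the entries of $R(z)-R(t_0)$ by $|z-t_0|/(3B\sigma)$. Since $K<B$, it follows that
\[
\|R(z)-R(t_0)\|\le\frac{|z-t_0|}{3\sigma}.
\]
Let the columns of $\Phi_0$ be an orthonormal basis of the image of $R(t_0)$, and put $\Phi(z)=R(z)\Phi_0$. Then $\|\Phi\|\le2$ on $|z-t_0|\le2\sigma$. For $N\in\Sigma''$ and $\xi\in\R^\omega$ we have $\|\Phi(N)\xi\|\ge\frac23\|\xi\|$. So the columns of $\Phi(N)$ span the image of $R(N)$, and $R(N)v(N)=\Phi(N)\xi(N)$ with $\|\xi(N)\|\le\frac32\|v(N)\|$. Together with \eqref{almost}, this proves the lemma.
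\end{proof}

\begin{lemma}\label{descent}
Each set $\Sigma''$ in Lemma \ref{charts} has type $(d-E,\,AH/E)$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma''$ has at least two points. One entry of $v(N)$ is $1$, so Lemma \ref{charts} forces $\omega\ge1$. It is enough to show that any $l>A\omega$ distinct monomials $\mu_1,\dots,\mu_l$ of degree at most $d'$ are related on $\Sigma''$.

Let $\Phi_1,\dots,\Phi_l$ be the corresponding rows of $\Phi$. For polynomials $g_i\in\Z[t]$ of degree less than $D$, with coefficients of absolute value at most $X^D$, put
\[
\psi(z)=\sum_{i=1}^l g_i(z)\Phi_i(z)=\sum_{j\ge0}\psi_j\Bigl(\frac{z-t_0}{2\sigma}\Bigr)^j,\qquad\psi_j\in\R^\omega .
\]
On $|z-t_0|\le2\sigma$ we have $|z|\le2X$, and so
\begin{equation}\label{gbound}
\sum_i|g_i(z)|\le BD\,X^D(2X)^D\le\tfrac12X^{3D}.
\end{equation}
Thus every entry of every $\psi_j$ lies in $[-X^{3D},X^{3D}]$. Cover this interval by at most $X^{7D}$ intervals of length $X^{-3D}$, and let
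\[
T=\lceil6D\log_2X\rceil\le9D\log X .
\]
There are more than $X^{lD^2}$ choices of $(g_i)$ with coefficients in $[0,X^D]$, and
\[
lD^2>63\,\omega D^2\log X\ge7D\,\omega T .
\]
So two choices put each of the $\omega T$ entries of $\psi_0,\dots,\psi_{T-1}$ into the same small interval. Let $(g_i)\ne0$ be their difference. For this $(g_i)$ and $N\in\Sigma''$, each entry of $\psi(N)$ has absolute value at most
\[
2X^{-3D}+2^{1-T}X^{3D}\le4X^{-3D}.
\]
We also have $\|v(N)\|\le\sqrt B\,X^D$. By Lemma \ref{charts}, \eqref{gbound} and \eqref{params},
\[
\Bigl|\sum_{i=1}^l g_i(N)\mu_i(k(N))\Bigr|\le8BX^{-2D}+\sqrt B\,X^{4D}\exp(-B^{14})<1 .
\]
The sum is an integer, so it is zero.
\end{proof}

We can now bound $\Sigma$. The assumption $B^{80}\le X$ is no longer in force.

\begin{theorem}\label{count}
Let $a$ satisfy \eqref{type}. There is $X_0$, depending only on $a$, such that for all $X\ge X_0$, $r\ge1$ and $\lambda\in\R^r$, the set $\Sigma$ defined by \eqref{sigma} satisfies
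\[
|\Sigma|\le B^{80r}=\bigl(3r\lceil63\log X\rceil\bigr)^{160r^2}.
\]
\end{theorem}

\begin{proof}
If $B^{80}>X$ there is nothing to prove. Otherwise we claim that, for $0\le i\le2r$, the set $\Sigma$ is a union of at most $B^{39i}$ sets of type
\[
\bigl(D-iE,\ (D+1)^r(A/E)^i\bigr).
\]
For $i=0$ this holds because there are at most $(D+1)^r$ monomials of degree at most $D$. If $i<2r$ then $D-iE\ge E$, so Lemmas \ref{charts} and \ref{descent} take us from $i$ to $i+1$.

For $i=2r$ the type is $(0,H)$ with $H<1$, by \eqref{params}. So the monomial $1$ is related on each of the sets. This means that each set consists of zeros of a non-zero polynomial of degree less than $D$. Therefore $|\Sigma|\le DB^{78r}\le B^{80r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a=P$ and $N=24n-1$, or $a=c$ and $N=n$. Let $S=\{u_1,\dots,u_r\}$ and $\lambda_i=\log u_i$. Suppose that $N\in[Y,1.1Y]$, and that \eqref{near}, or its analogue for $c(n)$, holds with $u=\prod u_i^{k_i}$. If $Y$ exceeds an absolute constant $Y_0\ge X_0$, then
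\[
0\le k_i\le\log_2(2a(N))\le Y
\]
and
\[
|\log a(N)-\lambda\cdot k|\le2\exp\bigl(-(Y/24)^{1/3}\bigr)\le\exp(-Y^{1/4}).
\]
So Theorem \ref{count} applies with $Y$ in place of $X$. We cover $[Y_0,24X]$ by $O(\log X)$ such intervals. The number of $n\le X$ to be counted is then at most
\[
Y_0+O(\log X)\bigl(3r\lceil63\log(24X)\rceil\bigr)^{160r^2}\le(2r\log X)^{Cr^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
For Corollary \ref{cor1}, let $S$ be the set of primes up to $\sqrt{\log X}$. By Chebyshev's estimate $r=O(\sqrt{\log X}/\log\log X)$, so
\[
r^2\log(2r\log X)=O\Bigl(\frac{\log X}{\log\log X}\Bigr).
\]
For Corollary \ref{cor2}, apply Theorem \ref{main} to the sets $S\cup\{u\}$ in part (1) and to the sets $\{u\}$ in part (2), and sum over $2\le u\le U$.
\end{proof}

\end{document}
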